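\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\OPT}{OPT}

\title{The Weighted $k$-Server Lower Bound via Set Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted $k$-server problem, the cost of a move is scaled by the weight of the server that makes it. Bansal, Eli\'a\v{s} and Koumoutsos proved that its deterministic competitive ratio is $\Omega(2^{2^{k-4}})$, already on uniform metrics. We give a short, self-contained proof of their theorem.

The proof is a reduction between problems whose requests are sets of points. We show that an algorithm for $k+1$ servers and sets of size $n$ can be used, as a black box, to handle $k$ servers and sets of size about $n^2/4$. Repeating this leaves one server and sets of doubly exponential size, where the textbook lower bound for paging applies.
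\end{abstract}

\section{Introduction}
The $k$-server problem \cite{MMS90} asks an online algorithm to move $k$ servers in a metric space so that each requested point is covered when it arrives. On a uniform metric this is paging, and the best deterministic competitive ratio is $k$ \cite{ST85}. The lower bound takes only a few lines: always request the page that the algorithm does not have.

\paragraph{Weighted $k$-server.}
The answer changes drastically when the servers have different weights, so that a move of server $i$ costs $w_i$. One then asks for a ratio that depends only on $k$ and holds for all weights. Except in Appendix~\ref{sec:general}, our metric is uniform.

\paragraph{Previous Bounds.}
Fiat and Ricklin \cite{FR94} obtained a doubly exponential upper bound and a lower bound of $(k+1)!/2$. Over twenty years later, Bansal, Eli\'a\v{s} and Koumoutsos \cite{BEK17} raised the lower bound to $\Omega(2^{2^{k-4}})$.

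Their adversary runs $k$ nested adaptive strategies, each interrupted when a heavier online server moves. The executions are recorded in a tree of time intervals, called a service pattern, which is shown to admit a feasible labeling. Light offline moves are charged to heavier online moves. The heaviest server is handled separately, either by phases \cite[Section~4]{BEK17} or by averaging over many adversaries \cite[Appendix~A]{BEK17}. These two variants are the only earlier proofs that we know of.

\subsection{Our Results}
We give a simpler proof of this lower bound. Define
\[
n_1=1,\qquad n_{i+1}=\big\lfloor (n_i+2)^2/4\big\rfloor ,
\]
so that the sequence begins $1,2,4,9,30,256$.

\begin{theorem}\label{thm:lb}
On a uniform metric with more than $n_k$ points, the deterministic competitive ratio of weighted $k$-server is at least $n_k$. For $k\ge4$ we have $n_k\ge 4\cdot2^{2^{k-4}}$.
\end{theorem}

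The bound in \cite{BEK17} is $n_k/2$, for the same sequence. The factor $2$ only reflects the choice of weights.

The key idea is to let a request be a set of $n$ points, any one of which may be covered. Let $\rho(k,n)$ denote the competitive ratio of this problem with $k$ weighted servers. We show that one server can be traded for roughly squaring the size of the requests.

\begin{theorem}\label{thm:trade}
Let $k,n\ge1$ and $N=\lfloor (n+2)^2/4\rfloor$. On a uniform metric with at least $N$ points,
\[ \rho(k+1,n)\ \ge\ \rho(k,N). \]
\end{theorem}

The proof of Theorem~\ref{thm:trade} consists of one loop and one cost inequality, and it never looks at what the $k$ remaining servers do individually. It replaces the nested strategies, the service patterns and the charging across $k$ levels.

\subsection{Related Work}
The closest work is \cite{BEK17}, and we keep one of its ingredients. The set system in Lemma~\ref{lem:pieces} is their mask construction, written here as a grid and proved again. Unrolling our reductions also gives essentially the adversary of their appendix. Our contribution is Theorem~\ref{thm:trade}, which makes it unnecessary to describe or analyze that adversary. Ayyadevara and Chiplunkar \cite{AC21} stated the set system as a separate lemma, and used it in a randomized version of the nested strategies to prove an $\Omega(2^k)$ lower bound for randomized algorithms. Celli et al.~\cite{Cel26} recently proved tower-type lower bounds, but these need non-uniform metrics.

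Set requests are a known model. With one server they define metrical service systems \cite{CL96}, and the case of several servers of equal weight was studied in \cite{Feu98,CV15}. Forcing a heavy server onto one of two points by exhausting a light server is also a known device. It is the innermost strategy of \cite{BEK17}, and it is used for offline hardness in \cite{GKP23}.

\subsection{Notation and Preliminaries}
\paragraph{Problem definition.}
Fix a set $U$ of points at pairwise distance $1$. In the \emph{$(k,n)$-problem}, $k$ servers with positive weights stand on points of $U$, and moving a server costs its weight. A request is a set of exactly $n$ points. Some server must be in this set before the next request is revealed. Thus weighted $k$-server is the $(k,1)$-problem.

We write $A(\sigma)$ for the cost of an algorithm $A$ on a request sequence $\sigma$, and $\OPT(\sigma)$ for the optimal offline cost. The algorithm is \emph{$c$-competitive} if there is a constant $\alpha$ such that $A(\sigma)\le c\cdot\OPT(\sigma)+\alpha$ for all $\sigma$. Changing the initial positions, or scaling all weights by a common factor, affects only $\alpha$.

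\begin{definition}[Competitive ratio]
We let $\rho(k,n)$ be the infimum of all $c$ such that, for every choice of weights, the $(k,n)$-problem has a deterministic $c$-competitive online algorithm.
\end{definition}

\section{Overview}
Suppose that we may only request single points, but want to force one of $k$ heavy servers into a set $\{p,q\}$. Add a very light server, and keep requesting whichever of $p$ and $q$ it does not occupy. A competitive algorithm cannot shuttle the light server forever, so it eventually sends a heavy server to $p$ or $q$. An offline solution with a heavy server on one of the two points puts its light server on the other, and pays almost nothing. In effect, we have issued the request $\{p,q\}$.

The same can be done for a larger set $P$, if we can split it into smaller requests that the light server cannot cover alone, but can cover together with a server standing anywhere in $P$. This resembles the splitting of a long clause in the reduction from SAT to 3-SAT, with the light server as the auxiliary variable. A server has many possible positions rather than two, and so pieces of size about $2\sqrt{|P|}$ suffice.

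It matters that we eliminate the \emph{lightest} server first. What remains is then a complete instance of the same kind of problem, and the only thing to carry from one step to the next is its competitive ratio. Section~\ref{sec:pieces} constructs the pieces, and Section~\ref{sec:lb} gives the reduction.

\section{Splitting a Request}\label{sec:pieces}
\begin{lemma}\label{lem:pieces}
Let $n\ge1$. Every set $P$ of $\lfloor (n+2)^2/4\rfloor$ points has a family of $n$-point subsets, called its \emph{pieces}, such that
\begin{enumerate}[(i)]
\item no point lies in all the pieces, and
\item for every $p\in P$ there is a $q\in P$ such that every piece contains $p$ or $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Arrange $P$ in a grid with $\lceil n/2\rceil+1$ rows and $\lfloor n/2\rfloor+1$ columns. Let the piece $Q_j$ be the symmetric difference of row $j$ and the first column. It has $\lfloor n/2\rfloor+\lceil n/2\rceil=n$ points.

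The first point $x_j$ of row $j$ lies in every piece except $Q_j$, and the other points of that row lie only in $Q_j$. As there are at least two rows, (i) follows. For (ii), let $p$ be in row $j$. Take $q=x_j$ if $p\ne x_j$, and any $q\in Q_j$ if $p=x_j$.
\end{proof}

\noindent{\bf Example.} For $n=4$, the grid with rows $(1,2,3)$, $(4,5,6)$, $(7,8,9)$ gives the pieces $\{2,3,4,7\}$, $\{1,5,6,7\}$ and $\{1,4,8,9\}$.

\section{Online Lower Bound}\label{sec:lb}
We first prove the reduction, and then apply it until one server is left.

\subsection{Proof of Theorem~\ref{thm:trade}}\label{sec:reduction}
We may assume that $\rho(k+1,n)$ is finite. Let $c>\rho(k+1,n)$ and $0<\delta<1/c$. Take any $k$ weights, scaled to be at least $1$, and call these servers \emph{heavy}. Add a \emph{light} server of weight $\delta$, and let $A$ be a $c$-competitive algorithm for the resulting $(k+1,n)$-problem.

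\paragraph{The algorithm.}
We define an algorithm $B$ for the $(k,N)$-problem. It simulates $A$, and between requests it keeps its servers where $A$ has its heavy servers. It handles a request $P$ as follows.
\begin{quote}
While $A$ has no heavy server in $P$, give $A$ a piece of $P$ that avoids its light server.\\
Then move to the positions of the heavy servers of $A$.
\end{quote}
Such a piece exists by Lemma~\ref{lem:pieces}(i). We call the request a \emph{miss} if the loop is entered, that is, if $B$ has no server in $P$ when it arrives.

\paragraph{Offline cost.}
Consider any moment of the run, possibly between two iterations of the loop. Let $\sigma$ and $\tau$ be the sequences given so far to $B$ and to $A$, and let $m$ be the number of misses in $\sigma$.

To serve $\tau$ offline, let the heavy servers follow an optimal solution for $\sigma$. At a miss $P$, this solution has a server at some $p\in P$. Move the light server to the point $q$ from Lemma~\ref{lem:pieces}(ii). All pieces of $P$ are now served with no further movement. Hence $\OPT(\tau)\le\OPT(\sigma)+\delta m$, and so
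\begin{equation}\label{eq:main}
A(\tau)\ \le\ c\cdot\OPT(\sigma)+c\delta m+\alpha .
\end{equation}

\paragraph{Online cost.}
Each iteration of the loop forces $A$ to move a server, while the right side of \eqref{eq:main} stays fixed throughout the loop. So the loop ends, and $B$ serves every request.

Since $B$ only copies positions of $A$, we have $B(\sigma)\le A(\tau)$. Since $B$ pays at least $1$ for each miss, we have $m\le B(\sigma)$. Substituting both in \eqref{eq:main} gives
\[ (1-c\delta)\,B(\sigma)\ \le\ c\cdot\OPT(\sigma)+\alpha . \]
The $k$ weights were arbitrary, so $\rho(k,N)\le c/(1-c\delta)$. Now let $\delta\to0$ and then $c\to\rho(k+1,n)$. \qed

\subsection{Proof of Theorem~\ref{thm:lb}}
For a single server we use the paging argument of \cite{ST85}, with the server in the role of the page that is missing from the cache.

\begin{lemma}\label{lem:one}
If $|U|>n$, then $\rho(1,n)\ge n$.
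\end{lemma}
\begin{proof}
Let the server have weight $1$, and fix a set $S$ of $n+1$ points. Always request $n$ points of $S$ that avoid the online server, so that $T$ requests cost it at least $T$. Each request omits only one point of $S$, so any $n$ consecutive requests have a common point. Thus the offline cost is at most $\lceil T/n\rceil$, and we let $T\to\infty$.
\end{proof}

Applying Theorem~\ref{thm:trade} $k-1$ times, and then Lemma~\ref{lem:one}, we get
\[
\rho(k,1)=\rho(k,n_1)\ \ge\ \rho(k-1,n_2)\ \ge\ \dotsb\ \ge\ \rho(1,n_k)\ \ge\ n_k .
\]
Finally, $n_4/4\ge2$ and $n_{i+1}/4\ge(n_i/4)^2$, so $n_k/4\ge2^{2^{k-4}}$ for $k\ge4$. \qed

\section{Concluding Remarks}
The reduction also identifies explicit hard weights. Passing from $c$ to $c/(1-c\delta)$ lowers the reciprocal of the ratio by exactly $\delta$. For the weights $1,\beta,\dotsc,\beta^{k-1}$ with $\beta\ge1$, every step has $\delta=1/\beta$ after rescaling. Hence any $c$-competitive algorithm for these weights satisfies
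\[ \frac1c\ \le\ \frac1{n_k}+\frac{k-1}{\beta}, \]
since otherwise the $k-1$ reductions would contradict Lemma~\ref{lem:one}. In particular, $\beta=kn_k$ already forces $c\ge n_k/2$.

Theorem~\ref{thm:trade} is not tight: it gives $\rho(2,1)\ge2$, whereas the true value is $5$ \cite{CS04}. One source of loss is that we discard everything $A$ pays for its light server. It would be interesting to find an equally simple reduction that keeps this cost.

\appendix
\section{General Metric Spaces}\label{sec:general}
The lower bound of \cite{BEK17} extends to all metric spaces with enough points. Our proof gives this extension as well.

\begin{theorem}
On any metric space with more than $n_k$ points, the deterministic competitive ratio of weighted $k$-server is at least $n_k$.
\end{theorem}
\begin{proof}
Let $U$ be a finite set of more than $n_k$ points that includes the initial positions, and request only points of $U$. By the triangle inequality, any online or offline solution can postpone the moves of each server until it serves a request, at no extra cost. So we may take $U$ to be the whole space. Scale it so that all nonzero distances lie in $[1,D]$, and define $\rho$ for this metric.

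In Section~\ref{sec:reduction}, the offline light server now pays at most $\delta D$ per miss, and $B(\sigma)\le A(\tau)$ holds by the triangle inequality. Nothing else changes. For $\delta<1/(cD)$ we get the ratio $c/(1-c\delta D)$, so Theorem~\ref{thm:trade} still holds.

For Lemma~\ref{lem:one}, use the same requests and the averaging argument of \cite{MMS90}. After the first request the online server is always at some $x\in S$, and the next request is $S\setminus\{x\}$. Keep $n$ offline solutions, one at each point of this request. When the online server answers by moving to $y$, the solution at $y$ moves to $x$, ready for the following request. Up to an additive constant, the $n$ solutions together pay what the algorithm pays. The online cost grows without bound, so comparing with the cheapest solution gives $\rho(1,n)\ge n$.

The chain of inequalities in the proof of Theorem~\ref{thm:lb} now applies.
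\end{proof}

\end{document}
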